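\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}

\title{On the precursor shock and the critical stretching\\ in dynamic cavitation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the main results of Miroshnikov and Tzavaras on self-similar cavitation in compressible elastodynamics. In dimensions $d=2,3$ every cavity is preceded by exactly one shock, and in every dimension the dynamic and static critical stretchings agree. The first statement is obtained by integrating one differential inequality. The second follows from continuous dependence on parameters and the nesting of the intervals between the radial and transverse stretches; it needs no a priori estimates and fewer hypotheses than before. We also show that the restriction $d\le3$ is sharp: for $d\ge4$ slowly opening cavities produce no shock.
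\end{abstract}

\section{Introduction}

A hyperelastic body with stored energy $W$ moves according to
\[
y_{tt}=\operatorname{div}\frac{\del W}{\del F}(\nabla y),\qquad y(x,t)\in\mathbb R^d,\quad d\ge2 .
\]
If the material is isotropic, $W$ is a symmetric function $\Phi$ of the principal stretches. A radial motion $y=w(R,t)\,x/R$, $R=|x|$, is then governed by
\begin{equation}\label{pde}
w_{tt}=\del_R\Phi_1+\frac{d-1}{R}\,(\Phi_1-\Phi_2),
\end{equation}
where subscripts on $\Phi$ denote partial derivatives, taken at $(w_R,\frac wR,\dots,\frac wR)$. The motion has a cavity when $w(0,t)>0$.

Ball \cite{Ball} showed that equilibria with a stress-free cavity exist once the boundary stretch exceeds a critical value $\lambda_{cr}$. Pericak-Spector and Spector \cite{PS1,PS2} found dynamic solutions
\[
w=t\,\varphi(s),\qquad s=R/t,\qquad \varphi(0)=\varphi_0>0,
\]
in which a cavity opens with speed $\varphi_0$ inside a uniformly stretched body; see \cite{GT} for their energetic interpretation. Miroshnikov and Tzavaras \cite{MT} constructed such a solution for each cavity speed and proved two main theorems about it (we use the numbering of the arXiv version).
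\begin{itemize}
\item[(A)] For $d=2,3$ the profile $\varphi$ joins a uniform deformation $\Lambda s$ at exactly one point, and does so through a Lax shock \cite[Theorems 4.1, 4.2]{MT}.
\item[(B)] For $d\ge2$, as $\varphi_0\to0$ the jump vanishes, its speed tends to the sound speed, and $\Lambda$ tends to the critical stretching of the equilibrium problem \cite[Theorem 5.7]{MT}.
\end{itemize}
The survey \cite{GMT} refers to \cite{MT} for these results, and we know of no other proof.

Our purpose is to prove (A) and (B), together with the existence of the profile, by a shorter route. The stored energy is that of \cite{MT}:
\begin{gather}
\Phi=\sum_{i=1}^d g(v_i)+h(v_1\cdots v_d),\qquad g\in C^3[0,\infty),\quad h\in C^3(0,\infty),\tag{H0}\\
g''>0,\qquad h''>0,\tag{H1}\\
g'''\le0,\qquad h'''<0,\tag{H2}\\
\gamma:=\lim_{b\to\infty}b^{2-d}g'(b)\ \text{ exists and is finite.}\tag{H3}
\end{gather}
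These hypotheses are in force throughout. We do not need the uniform lower bound on the sound speed, (H5) of \cite{MT}. Growth conditions on $h$ serve only to convert a prescribed cavity stress into initial data.

The proof of (A) in \cite{MT} assumes that there is no shock, expands the coefficients about a uniform state, proves that a certain ratio is monotone, and rules out finite and infinite limits of that ratio separately by l'H\^opital's rule. We use the reciprocal of the same ratio. The elementary inequality $P\le\Phi_{11}$ in \eqref{signs} turns its derivative into the inequality \eqref{key}, and one integration gives (A).

The proof of (B) in \cite{MT} rests on a lower bound for the existence time, uniform bounds for the stress and the rescaled profiles, and a Gronwall comparison with the equilibrium profile \cite[Lemmas 5.2--5.4, Proposition 5.6]{MT}. We use none of these. With $s/\varphi$ as independent variable, the dynamic and equilibrium problems form one regular family of initial value problems. It is then enough to compare them at a single point, because the intervals $[\dot\varphi,\varphi/s]$ are nested.

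Several ingredients are borrowed. The use of the Jacobian as an unknown and the monotonicity of the stretches go back to \cite{PS1}. The rescaling by $\varphi_0$ and the computation behind \eqref{DJ} are from \cite{MT}. Logarithmic radius and transverse stretch are familiar independent variables in the equilibrium theory \cite{Ball,Siv}, and $\lambda_{cr}$ is computed by shrinking a hole in \cite{NS}. The logarithm in \eqref{key} has an analogue in gas dynamics, in the exponentially weak shock ahead of a slowly expanding sphere \cite{Taylor,Lighthill}. The only result that we quote without proof is the basic theorem on ordinary differential equations.

Section~\ref{sec:eq} sets up the equations and Section~\ref{sec:cav} constructs the profile. Statement (A) is proved in Section~\ref{sec:shock} and statement (B) in Section~\ref{sec:bif}. The latter section ends with a supplement, Proposition~\ref{prop:high}, which shows that (A) fails for every $d\ge4$. That question was left open in \cite{MT}.

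\section{The equations of self-similar radial elasticity}\label{sec:eq}

For $a,b>0$ put $u=b-a$ and $v=ab^{d-1}$. At the point $(a,b,\dots,b)$,
\begin{equation}\label{Phi}
\Phi_1=g'(a)+b^{d-1}h'(v),\quad
\Phi_2=g'(b)+ab^{d-2}h'(v),\quad
\Phi_{12}=b^{d-2}h'(v)+ab^{2d-3}h''(v).
\end{equation}
Define two positive $C^1$ functions of $(a,b)$,
\begin{equation}\label{EP}
E=\Phi_{11}=g''(a)+b^{2d-2}h''(v),\qquad
P=\int_0^1 g''(a+\theta u)\,d\theta+ab^{2d-3}h''(v).
\end{equation}
Then $uP=u\Phi_{12}+\Phi_2-\Phi_1$. By (H1), (H2) and a termwise comparison in \eqref{EP},
\begin{equation}\label{signs}
E_a<0,\qquad P\le E\ \text{ for } a\le b,\qquad P=E\ \text{ for } a=b .
\end{equation}

Substituting $w=t\varphi(s)$ in \eqref{pde}, with $a=\dot\varphi$ and $b=\varphi/s$, gives
\begin{equation}\label{ode}
(E-s^2)\,s\ddot\varphi=(d-1)\,uP,\qquad \varphi(0)=\varphi_0>0,\quad v(0)=v_0>0 .
\end{equation}
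Write $\eps=\varphi_0$, $s=\eps\xi$ and $\varphi(s)=\eps\psi(\xi)$, so that $a=d\psi/d\xi$ and $b=\psi/\xi$. Let $D=\xi\,d/d\xi=s\,d/ds$. Then \eqref{ode} becomes
\begin{gather}
Da=(d-1)\frac{uP}{q},\qquad Db=-u,\qquad\text{where } q=E-s^2,\quad s=\eps\xi,\label{sys}\\
\psi\to1,\quad v\to v_0\qquad\text{as }\xi\to0_+ .\label{data}
\end{gather}
We allow $\eps=0$ in \eqref{sys}. In that case $s\equiv0$, and \eqref{sys} is the equilibrium equation for $\psi$.

\medskip
\noindent{\bf The stress at the cavity.}
The radial Cauchy stress is
\begin{equation}\label{Trad}
T_{rad}=b^{1-d}\Phi_1=h'(v)+b^{1-d}g'(a).
\end{equation}
Under \eqref{data} we have $b\to\infty$ and $a\to0$, so $T_{rad}\to h'(v_0)$. A stress-free cavity therefore has $v_0=H$, where $h'(H)=0$. A cavity with content, $T_{rad}(0)=G(\varphi_0)$, has $v_0=(h')^{-1}(G(\varphi_0))$. When $h'$ is onto and $G$ is continuous at $0$, as in \cite{MT}, both conditions read $v_0=V(\varphi_0)$ with $V>0$ continuous at $0$.

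\medskip
\noindent{\bf Connection to a uniform state.}
Suppose that $\varphi$ is continued by $\Lambda s$ for $s>\sigma$. The Rankine--Hugoniot conditions for \eqref{pde} are $\Lambda=b(\sigma)$ and $J(\sigma)=0$, where
\begin{equation}\label{J}
J=\Phi_1(b,b)-\Phi_1(a,b)-s^2u=\int_a^b\big(E(\alpha,b)-s^2\big)\,d\alpha .
\end{equation}
We call such a $\sigma$ a \emph{connection point}. The connection is \emph{continuous} if $u(\sigma)=0$. It is a \emph{Lax shock} if $E(b,b)<\sigma^2<E(a,b)$ at $s=\sigma$.

\section{The cavitating solution}\label{sec:cav}

We use the following standard theorem \cite[Ch.~II, Theorem 1.1; Ch.~V, Theorem 2.1]{Hartman}. If $f(z,Y,\eps)$ and $\del_Yf$ are continuous on an open set, then the problem $dY/dz=f$, $Y(0)=Y_0$ has a unique maximal solution. This solution is defined and continuous on an open set of triples $(z,Y_0,\eps)$.

\begin{lemma}[desingularization]\label{lem:local}
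For $\eps\ge0$ and $v_0>0$, problem \eqref{sys}--\eqref{data} has a unique solution near $\xi=0$. The function $\psi$ is $C^2$ up to $\xi=0$, and $u,q>0$ for small $\xi$.

Suppose that one such solution reaches the level $b=b_*$ with $u,q>0$ up to and including that point. Then so do the solutions with nearby $(\eps,v_0)$, and the values of $\xi$ and $a$ at that level are continuous in $(\eps,v_0)$.
\end{lemma}

\begin{proof}
Put $z=1/b$, so that $\xi=z\psi$, $a=vz^{d-1}$ and $s=\eps z\psi$. Also
\[
u=b(1-az),\qquad q=b^{2d-2}N,\qquad N:=h''(v)+z^{2d-2}\big(g''(a)-s^2\big).
\]
Under \eqref{data}, $z\to0$, $az\to0$ and $N\to h''(v_0)$. Hence $u,q>0$ for small $\xi$. While $u,q>0$, \eqref{sys} gives
\[
Dz=\frac{u}{b^2}>0,\qquad D\psi=az\psi,\qquad Dv=(d-1)\,ub^{d-2}\,\frac{bP-aq}{q}.
\]
The terms containing $h''$ cancel in $bP-aq$. With $z$ as independent variable we obtain
\begin{equation}\label{reg}
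\frac{d\psi}{dz}=\frac{a\psi}{1-az},\qquad
\frac{dv}{dz}=\frac{(d-1)z^{d-2}}{N}\left[\frac{g'(1/z)-g'(a)}{1-az}-a\big(g''(a)-s^2\big)\right],
\end{equation}
with $(\psi,v)=(1,v_0)$ at $z=0$. Conversely, a solution of \eqref{reg} has $d\xi/dz=\psi/(1-az)>0$ and $d\psi/d\xi=a$, and so it solves \eqref{sys}--\eqref{data}.

The only term of \eqref{reg} that could be singular is $z^{d-2}g'(1/z)$. It involves the independent variable alone, and by (H3) it is continuous at $z=0$. Extend the right sides evenly to $z<0$. They and their $(\psi,v)$-derivatives are then continuous on the open set where $\psi,v,N>0$ and $a|z|<1$. The standard theorem now gives existence, uniqueness and continuous dependence. Finally, $d\psi/d\xi=vz^{d-1}$ is $C^1$ up to $\xi=0$.
\end{proof}

Continue this solution of \eqref{sys} for as long as $a,b,q>0$, and let $(0,\Xi)$ be the maximal interval.

\begin{theorem}\label{thm:exist}
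On $(0,\Xi)$ we have $a<b$, $Da>0$ and $Db<0$. The intervals $[a,b]$ are therefore nested, and they shrink to an interval $[A,B]$ with $0<A\le B$ as $\xi\to\Xi$. Moreover:
\begin{itemize}
\item[(i)] If $\eps=\varphi_0>0$, then $T:=\eps\,\Xi$ is finite and $T^2=E(A,B)$. Thus $\varphi$ is defined on $[0,T)$, and $q\to0$ as $s\to T$.
\item[(ii)] If $\eps=0$, then $\Xi=\infty$ and $A=B$. We denote this common value by $\Lambda_0(v_0)$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{sys}, $u$ satisfies the linear equation
\begin{equation}\label{Du}
Du=-\Big(1+(d-1)\frac Pq\Big)u ,
\end{equation}
so it stays positive. Hence $Da>0>Db$, and the limits $A,B$ exist. If $\Xi<\infty$, the limit $E(A,B)-\eps^2\Xi^2$ of $q$ must be zero, since otherwise the solution could be continued. For $\eps>0$ the inequality $\eps^2\xi^2<E$ forces $\Xi<\infty$, which proves (i). For $\eps=0$ the limit of $q$ is $E(A,B)>0$, so $\Xi=\infty$. Then $Du<-u$ gives $u\to0$.
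\end{proof}

\section{Uniqueness and necessity of the precursor shock}\label{sec:shock}

In this section $\varphi_0,v_0>0$ are arbitrary. We extend $a$, $b$ and $J$ to $s=T$ by continuity.

\begin{theorem}\label{thm:unique}
Let $d\ge2$. The function $J$ is strictly decreasing on $(0,T]$ and has exactly one zero $\sigma$ there. If $A<B$, then $\sigma<T$ and the connection is a Lax shock. If $A=B$, then $\sigma=T$ and the connection is continuous.
\end{theorem}

\begin{proof}
From \eqref{sys} and the identity $uP=u\Phi_{12}+\Phi_2-\Phi_1$ we get
\begin{align*}
D\big[\Phi_1(a,b)\big]&=s^2Da+(d-1)(\Phi_2-\Phi_1)(a,b),\\
D\big[\Phi_1(b,b)\big]&=-u\,\big(E(b,b)+(d-1)\Phi_{12}(b,b)\big),\\
D\big[s^2u\big]&=s^2u-s^2Da .
\end{align*}
The terms in $Da$ cancel in $DJ$, and \eqref{Phi} gives
\begin{equation}\label{DJ}
\begin{aligned}
-DJ={}&u\big(s^2+E(b,b)\big)\\
&+(d-1)\Big[g'(b)-g'(a)+ub^{d-2}\big(h'(b^d)-h'(v)\big)+ub^{2d-2}h''(b^d)\Big].
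\end{aligned}
\end{equation}
This is positive by (H1), because $a<b$ and $v<b^d$.

As $s\to0$ we have $b\to\infty$, $v\to v_0$ and $0<s^2u<s\varphi\to0$, so
\[
J=g'(b)-g'(a)+b^{d-1}\big(h'(b^d)-h'(v)\big)-s^2u\to+\infty .
\]
At the other end,
\[
J(T)=\int_A^B\big(E(\alpha,B)-E(A,B)\big)\,d\alpha .
\]
This is zero if $A=B$, and negative if $A<B$ because $E_a<0$. Hence $\sigma$ exists, is unique, and lies where stated. If $\sigma<T$, then by \eqref{J} the number $\sigma^2$ is the mean of the strictly decreasing function $E(\cdot,b)$ over $[a,b]$. This gives the Lax inequalities.
\end{proof}

\begin{theorem}\label{thm:shock}
Let $d\in\{2,3\}$. Then $A<B$. Consequently, no continuous connection to a uniform state is possible at any $s\in(0,T]$. There is exactly one connection point $\sigma$; it lies in $(0,T)$, and there $\varphi$ joins $b(\sigma)s$ through a Lax shock.
\end{theorem}

\begin{proof}
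Put $m=s^3u>0$. By \eqref{Du} and the definition of $q$,
\[
\frac{Dm}{m}=2-(d-1)\frac Pq,\qquad Dq=DE-2E+2q .
\]
Therefore, in any dimension,
\begin{equation}\label{identity}
D\Big(\frac qm\Big)=\frac{DE+(d-1)P-2E}{m}.
\end{equation}
For $d\le3$ we have $(d-1)P\le2E$ by \eqref{signs}, so the right side is at most $DE/m$.

As $s\to T$ we have $Db/Da=-q/((d-1)P)\to0$. Since $Dm=-s^3(Da+2Db)$, it follows that
\[
\frac{DE}{Da}\to E_a(A,B)<0,\qquad \frac{Dm}{Da}\to-T^3 .
\]
Fix $\kappa$ with $0<\kappa T^3<|E_a(A,B)|$. As $Da>0$, we have $DE<\kappa\,Dm$ near $T$, and there
\begin{equation}\label{key}
D\Big(\frac qm-\kappa\log m\Big)<0 .
\end{equation}
Since $q/m>0$, this bounds $\log m$ from below as $s\to T$. Hence $T^3(B-A)=\lim m>0$. The remaining assertions follow from $u\ge B-A$ and Theorem~\ref{thm:unique}.
\end{proof}

\section{The inner solution and the dynamic bifurcation diagram}\label{sec:bif}

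For $d\ge2$ let $\sigma=\sigma(\varphi_0,v_0)$ be the connection point, and let $\Lambda(\varphi_0,v_0)=b(\sigma)$ be the stretching ahead of it. The dynamic bifurcation diagram is the graph of $\varphi_0\mapsto\Lambda(\varphi_0,V(\varphi_0))$. The \emph{inner solution} is the solution of \eqref{sys}--\eqref{data} with $\eps=0$.

\subsection{The critical stretching}

\begin{theorem}\label{thm:bif}
Let $d\ge2$ and $\bar v>0$. Put $\Lambda_0=\Lambda_0(\bar v)$ and $\sigma_0=\sqrt{\Phi_{11}(\Lambda_0,\Lambda_0)}$. As $\varphi_0\to0_+$ and $v_0\to\bar v$:
\begin{itemize}
\item[(i)] $\Lambda(\varphi_0,v_0)\to\Lambda_0$;
\item[(ii)] $\big(\frac\varphi s-\dot\varphi\big)(\sigma)\to0$ and $\sigma\to\sigma_0$;
\item[(iii)] $\varphi(s)\to\Lambda_0s$ for $0\le s<\sigma_0$, and $v(s)\to\Lambda_0^d$ for $0<s<\sigma_0$, while $v(0)\to\bar v$.
\end{itemize}
In particular this holds for $v_0=V(\varphi_0)$ with $\bar v=V(0)$, which covers stress-free cavities and cavities with content.
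\end{theorem}

\begin{proof}
Let $\eta>0$. By Theorem~\ref{thm:exist}(ii), the inner solution with datum $\bar v$ has a point, say at the level $b=b_*$, where
\begin{equation}\label{trap}
[a,b]\subset(\Lambda_0-\eta,\Lambda_0+\eta).
\end{equation}
At that point $J=\int_a^bE(\alpha,b)\,d\alpha>0$, because $s=0$ on the inner solution.

By Lemma~\ref{lem:local}, for $(\varphi_0,v_0)$ close to $(0,\bar v)$ the dynamic solution reaches the level $b_*$ at a point $s_*=\varphi_0\xi_*$, where \eqref{trap} and $J>0$ still hold. Here $\xi_*$ stays bounded, so $s_*\to0$. Since $J$ decreases, $s_*<\sigma$. Since the intervals $[a,b]$ are nested, \eqref{trap} holds on all of $[s_*,T]$, and in particular at $\sigma$.

As $\eta$ is arbitrary, $a(\sigma)$ and $b(\sigma)$ both tend to $\Lambda_0$. Moreover $\sigma^2=E(\alpha,b(\sigma))$ for some $\alpha\in[a(\sigma),b(\sigma)]$: use \eqref{J} if $\sigma<T$, and Theorem~\ref{thm:exist}(i) if $\sigma=T$. This proves (i) and (ii). A fixed $s\in(0,\sigma_0)$ eventually lies in $[s_*,\sigma]$, so $a(s),b(s)\to\Lambda_0$. This is (iii) for $s>0$, and at $s=0$ it follows from the data.
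\end{proof}

\subsection{Comparison with equilibrium elasticity}

Suppose that $h'(H)=0$. We check that $\Lambda_0(H)$ is Ball's critical stretching $\lambda_{cr}$. Consider radial equilibria $w\in C^2(0,1]$ with $w_R>0$, a cavity of radius $w_0=w(0_+)>0$, and $T_{rad}(0_+)=0$.

The function $\psi(\xi)=w(w_0\xi)/w_0$ solves \eqref{sys} with $\eps=0$. By \eqref{Du} the sign of $u$ is constant, and it is positive because $b\to\infty$ as $\xi\to0$. Thus $a$ is increasing, hence bounded near $\xi=0$, and \eqref{Trad} shows that $v\to H$. So $\psi$ is the inner solution with datum $H$. Conversely, that inner solution gives such an equilibrium for every $w_0>0$.

The boundary stretch $w(1)$ is the value of $b$ at $\xi=1/w_0$. By Theorem~\ref{thm:exist} these values fill the interval $(\Lambda_0(H),\infty)$. Hence $\lambda_{cr}=\Lambda_0(H)$, and Theorem~\ref{thm:bif} gives
\[
\lim_{\varphi_0\to0_+}\Lambda(\varphi_0,H)=\lambda_{cr}.
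\]
The proofs of (A) and (B) are now complete.

\subsection{Slow cavities in higher dimensions}

The identity \eqref{identity} also shows why the dimension matters.

\begin{proposition}\label{prop:high}
Let $d\ge4$ and $\bar v>0$. If $\varphi_0>0$ and $|v_0-\bar v|$ are small enough, then $A=B$. The profile thus joins a uniform deformation in a $C^1$ manner at the sonic point $T$, and there is no shock.
\end{proposition}

\begin{proof}
At $a=b=\Lambda_0$ we have $(d-1)P-2E=(d-3)\sigma_0^2\ge\sigma_0^2$. Choose $\eta\in(0,\Lambda_0)$ so that $(d-1)P-2E\ge\sigma_0^2/2$ on the square $K=[\Lambda_0-\eta,\Lambda_0+\eta]^2$. While $(a,b)\in K$, the bound $0<q\le E$ gives
\[
|DE|=\frac uq\,\big|(d-1)PE_a-qE_b\big|\le C\,\frac uq ,
\]
with $C>0$ depending only on $K$ and $\Phi$. Put $M=4C/\sigma_0^2$. By \eqref{identity}, the ratio $q/u=s^3q/m$ has positive derivative wherever $(a,b)\in K$ and $q/u\ge M$.

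On the inner solution $q/u\to\infty$. We may therefore choose $b_*$ in the proof of Theorem~\ref{thm:bif} so that $q/u>M$ holds there along with \eqref{trap}. By Lemma~\ref{lem:local}, both hold at $s_*$ for nearby dynamic solutions. These remain in $K$, so $q/u>M$ on $[s_*,T)$. Hence $u<q/M\to0$ as $s\to T$.
\end{proof}

\section{Conclusions and an open problem}

Three monotonicity properties account for the results above. The decrease of $J$ gives a unique connection point, the decrease of $q/m-\kappa\log m$ forces a shock for $d\le3$, and the nesting of $[a,b]$ identifies the critical stretching. We have not revisited the auxiliary results of \cite{MT} on the rate of convergence of the rescaled profiles or on integral formulas for $\Lambda_0$; neither (A) nor (B) needs them.

For $d\ge4$, Proposition~\ref{prop:high} gives continuous connections for slow cavities, whereas \cite{PS1} constructs solutions with shocks at large stretchings. We do not know whether a single cavity speed separates the two regimes.

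\begin{thebibliography}{99}

\bibitem{Ball} J.~M. Ball, Discontinuous equilibrium solutions and cavitation in nonlinear elasticity, \emph{Philos. Trans. Roy. Soc. London Ser. A} 306 (1982), 557--611.

\bibitem{GMT} J. Giesselmann, A. Miroshnikov and A.~E. Tzavaras, The problem of dynamic cavitation in nonlinear elasticity, \emph{S\'eminaire Laurent Schwartz, EDP et applications} (2012--2013), Exp.~14; arXiv:1408.0831.

\bibitem{GT} J. Giesselmann and A.~E. Tzavaras, Singular limiting induced from continuum solutions and the problem of dynamic cavitation, \emph{Arch. Ration. Mech. Anal.} 212 (2014), 241--281; arXiv:1306.6084.

\bibitem{Hartman} P. Hartman, \emph{Ordinary Differential Equations}, 2nd ed., SIAM, Philadelphia, 2002.

\bibitem{Lighthill} M.~J. Lighthill, The position of the shock-wave in certain aerodynamic problems, \emph{Quart. J. Mech. Appl. Math.} 1 (1948), 309--318.

\bibitem{MT} A. Miroshnikov and A.~E. Tzavaras, On the construction and properties of weak solutions describing dynamic cavitation, \emph{J. Elasticity} 118 (2015), 141--185; arXiv:1402.3706.

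\bibitem{NS} P.~V. Negr\'on-Marrero and J. Sivaloganathan, The numerical computation of the critical boundary displacement for radial cavitation, \emph{Math. Mech. Solids} 14 (2009), 696--726.

\bibitem{PS1} K.~A. Pericak-Spector and S.~J. Spector, Nonuniqueness for a hyperbolic system: cavitation in nonlinear elastodynamics, \emph{Arch. Rational Mech. Anal.} 101 (1988), 293--317.

\bibitem{PS2} K.~A. Pericak-Spector and S.~J. Spector, Dynamic cavitation with shocks in nonlinear elasticity, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 127 (1997), 837--857.

\bibitem{Siv} J. Sivaloganathan, Uniqueness of regular and singular equilibria for spherically symmetric problems of nonlinear elasticity, \emph{Arch. Rational Mech. Anal.} 96 (1986), 97--136.

\bibitem{Taylor} G.~I. Taylor, The air wave surrounding an expanding sphere, \emph{Proc. Roy. Soc. London Ser. A} 186 (1946), 273--292.

\end{thebibliography}

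\end{document}
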